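\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pl}{\preccurlyeq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\title{Convergence of the stochastic subgradient method to local minima of functions definable in o-minimal structures}
\author{Claude}
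\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stochastic subgradient method on locally Lipschitz functions that are definable in an o-minimal structure. We prove that if the stochastic subgradients are sub-Gaussian and can point in every direction, and if the step sizes vanish slowly, then bounded iterates almost surely accumulate only at local minima. No strict saddle property, smoothness, weak convexity, or genericity is assumed. The proof shows that with step size $\alpha$, the method leaves every bounded region that can be left without going uphill, in a time that is quasi-polynomial in $1/\alpha$. Slow decay is necessary: for every $\gamma\in(0,1]$, there is a coercive polynomial on which the method with Gaussian noise and step sizes $k^{-\gamma}$ converges to a saddle point with positive probability.
\end{abstract}

\noindent{\bf Keywords:} degenerate saddle points, Lipschitz selections, stochastic approximation, tame geometry.

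\section{Introduction}

Given a locally Lipschitz function $f:\R^n\to\R$ and deterministic step sizes $\alpha_k>0$, the stochastic subgradient method produces the iterates
\begin{equation}\label{eq:sgd}
x_{k+1}=x_k-\alpha_kg_k,\qquad k=0,1,2,\dots,
\end{equation}
where $g_k$ is an unbiased estimate of an element of the Clarke subdifferential $\partial f(x_k)$. One would like it to find a local minimum, and not merely a critical point, that is, a point where $0\in\partial f(x)$.

For the deterministic gradient method on smooth definable functions with bounded gradient trajectories, Josz \cite{josz} proved global convergence to a critical point. The limit is a local minimum for almost every initial point if the Hessian has a negative eigenvalue at every saddle point. Beyond dimension one, the guarantees of local optimality that we know of for gradient and subgradient methods all rest on a nondegeneracy or genericity condition of this kind (see Section \ref{sec:lit}). As pointed out in \cite{josz}, this condition already fails for deep linear networks \cite{kawaguchi}. With ReLU activations there is no Hessian at all. Theorem \ref{thm:main} removes the condition for the stochastic method.

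We fix an o-minimal structure on the real field \cite{vdd} and call its sets and functions definable. Semi-algebraic functions are always definable, and the usual training losses of neural networks are definable in a suitable structure \cite{bp}. We write $B(x,r)$ for a closed Euclidean ball and $[f\le c]$ for a sublevel set. Two points are \emph{joined} in a set if they lie in a connected subset of it. The iterates are adapted to a filtration $(\F_k)$.

\begin{assumption}\label{ass}
For every bounded set $X\subset\R^n$ there exists $\sigma\ge1$ such that, almost surely on the event $x_k\in X$,
\begin{equation}\label{eq:A1}
\E[g_k\mid\F_k]\in\partial f(x_k),\qquad \E[\exp(\|g_k\|^2/\sigma^2)\mid\F_k]\le2,
\end{equation}
and, if moreover $x_k$ is within distance $1/\sigma$ of a critical point,
\begin{equation}\label{eq:A2}
\Prob(\langle g_k,e\rangle\ge1/\sigma\mid\F_k)\ge1/\sigma\quad\text{for all unit vectors }e.
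\end{equation}
\end{assumption}

The noise may depend on the whole past. Condition \eqref{eq:A2} holds if independent isotropic Gaussian noise of any fixed positive variance is added to an estimator satisfying \eqref{eq:A1}. When $f$ is continuously differentiable, it holds as soon as the conditional covariance of $g_k$ is uniformly positive definite, by the Paley--Zygmund inequality.

\begin{theorem}\label{thm:main}
For every $n$ there exists $\theta>0$ with the following property. Let $f:\R^n\to\R$ be locally Lipschitz and definable, let Assumption \ref{ass} hold, and let the step sizes be nonincreasing with
\begin{equation}\label{eq:steps}
\alpha_k\log k\to0\qquad\text{and}\qquad \alpha_k\ge\exp(-(\log k)^\theta)\ \text{ for all large }k.
\end{equation}
Almost surely on the event that the iterates \eqref{eq:sgd} are bounded, $f(x_k)$ converges to some $c\in\R$, and the set of limit points of the iterates is a connected component of $[f\le c]$. In particular, every limit point is a local minimum of $f$.
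\end{theorem}

The last claim holds because $[f\le c]$ has finitely many components, so that $f=c$ on the limit set and $f>c$ on the rest of a neighborhood of it. The conclusion is stronger than local optimality, since it also excludes plateaus that have a downhill exit somewhere. It implies that $f(x_k)\to\min f$ if the sublevel sets are connected, and that the iterates converge if the local minima are isolated. The step sizes $\alpha_k=\log(k+2)^{-A}$ satisfy \eqref{eq:steps} for every $A>1$ and in every dimension. For coercive functions, boundedness need not be assumed.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm:main}, suppose that $f$ is coercive. For every bounded set $X_0$ and every $\epsilon>0$, there exists $\bar\alpha>0$ such that, if $x_0\in X_0$ and $\alpha_k\log(k+2)\le\bar\alpha$ for all $k$, then with probability at least $1-\epsilon$ the iterates are bounded and all their limit points are local minima.
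\end{corollary}

\begin{example}
Let $f$ be the empirical square loss or cross-entropy of a ReLU network of any depth and width, plus a positive multiple of $\|x\|^2$. Let $g_k$ be the output of backpropagation on a uniformly sampled mini-batch, plus isotropic Gaussian noise. Corollary \ref{cor} applies for every data set (see Remark \ref{rem} for the difference between backpropagation and $\partial f$). Hence, with probability as close to one as desired, training accumulates only at local minima.
\end{example}

The step sizes \eqref{eq:steps} decay more slowly than any power of $k$. This cannot be avoided.

\begin{theorem}\label{thm:counter}
For every $\gamma\in(0,1]$ there exist $n$ and a coercive polynomial $f:\R^n\to\R$ with the following property. Let $\alpha_k=\alpha_0(k+1)^{-\gamma}$ with $\alpha_0>0$, and let $g_k-\nabla f(x_k)$ be independent standard Gaussian vectors. From any initial point, the iterates converge with positive probability to a critical point that is not a local minimum.
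\end{theorem}

A gap remains between the two theorems. We do not know whether the lower bound in \eqref{eq:steps} can be relaxed to $k^{-o(1)}$.

Theorem \ref{thm:main} follows from a nonasymptotic estimate, which also covers constant step sizes.

\begin{lemma}\label{lem:exit}
For every $n$ there exists $N\ge2$ with the following property. Let $f:\R^n\to\R$ be locally Lipschitz and definable, let $X$ be a closed ball, and let $\sigma\ge1$. There exists $R>0$ such that the following holds for all sufficiently small $\alpha>0$. Let $U\subset X$ be any Borel set such that each $x\in U$ is joined in $X\cap[f\le f(x)]$ to a point at distance greater than $R\alpha$ from $U$. Suppose that $\alpha_k\in[\alpha,2\alpha]$ for $k<\alpha^{-4}$, and that \eqref{eq:A1} and \eqref{eq:A2} hold whenever $x_k\in U$. Then
\[
\Prob\big(x_k\notin U\text{ for some }k\le\alpha^{-4}\mid\F_0\big)\ \ge\ \exp\big(-\log^N(1/\alpha)\big).
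\]
\end{lemma}

With constant step size $\alpha$, the expected exit time from $U$ is therefore at most $\exp(2\log^N(1/\alpha))$. The threshold on $\alpha$ depends on $f$, $X$ and $\sigma$, and we make no claim of efficiency in high dimension.

The difficulty is that the way out may follow a long flat valley with singular walls. Only the noise moves the iterates along it, and this takes about $\alpha^{-2}$ steps. It is far too unlikely that all these steps follow a prescribed path. We must instead let the iterates bounce freely between the walls and show that the bounces do not add up to a significant drift. We do so by testing the dynamics against Lipschitz vector fields adapted to $f$ (Proposition \ref{prop:fields}). They show that the iterates cannot move fast while $f$ stays nearly constant (Proposition \ref{prop:holder}) and cannot climb (Proposition \ref{prop:noascent}). The exit is then decomposed into polylogarithmically many moves, each of which succeeds with constant probability (Proposition \ref{prop:transport}).

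Section \ref{sec:lit} discusses earlier work. The vector fields are constructed in Section \ref{sec:fields} and applied to deterministic sequences in Section \ref{sec:sequences}. Sections \ref{sec:lemma}, \ref{sec:main} and \ref{sec:counter} prove Lemma \ref{lem:exit}, Theorem \ref{thm:main} with its corollary, and Theorem \ref{thm:counter}.

\section{Literature review}\label{sec:lit}

Pemantle \cite{pemantle} and Brandi\`ere and Duflo \cite{bd} showed that stochastic approximation avoids linearly unstable equilibria if the noise excites the unstable directions. Ge et al.\ \cite{ge} gave quantitative versions for strict saddle points, and Lee et al.\ \cite{lee} showed that random initialization can replace the noise. Much less is known about degenerate saddle points. Anandkumar and Ge \cite{ag} use third derivatives to reach third-order local minima, and show that the fourth-order problem is NP-hard. In dimension one, Karatapanis \cite{karatapanis} found that escape from a degenerate critical point depends on the decay of the step sizes. The case $\gamma>1/2$ of Theorem \ref{thm:counter} is an instance of that phenomenon. The case $\gamma\le1/2$ relies instead on the drift towards flat regions that noise induces, a mechanism studied in \cite{blanc}.

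For locally Lipschitz definable functions, Davis et al.\ \cite{ddkl} proved that the limit points of bounded iterates are critical, and Bolte and Pauwels \cite{bp} extended this to backpropagation. The underlying theory of stochastic approximation for differential inclusions goes back to \cite{bhs}. The closest results to Theorem \ref{thm:main} are those of Bianchi, Hachem and Schechtman \cite{bianchi} and of Davis, Drusvyatskiy and Jiang \cite{ddj}. They prove avoidance of strict saddle points on active manifolds, and deduce local optimality for generic linear perturbations of weakly convex or subdifferentially regular functions. Recent counterexamples \cite{li,lihu} show that nonminimizing points of nonsmooth functions can attract the iterates, and \cite{lihu} proves that Gaussian noise avoids sharply repulsive points. The avoidance results of \cite{pemantle,bd,bianchi,ddj} allow polynomially decaying step sizes, so Theorem \ref{thm:main} does not subsume them. By Theorem \ref{thm:counter}, they cannot be extended to all definable functions with those step sizes.

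Escape from degenerate regions is well understood for Langevin dynamics and simulated annealing \cite{hks,gm,zlc}. There the injected noise is isotropic and dominates each step, and the analysis rests on the Gibbs measure of a reversible diffusion. No such measure is available under Assumption \ref{ass}. Large deviations theory \cite{fw}, applied to smooth stochastic gradient descent by Azizian et al.\ \cite{azizian}, does not need reversibility. However, it only resolves probabilities and exit times up to factors $\exp(o(1/\alpha))$.

Lai and Song \cite{ls} and Chzhen and Schechtman \cite{cs} obtained quantitative estimates for subgradient sequences by projecting them onto strata. The estimates of Section \ref{sec:sequences} serve a similar purpose. Lipschitz vector fields adapted to a singular set go back to Mostowski \cite{mostowski}. We build ours from the finiteness principle of Fefferman and Shvartsman \cite{fs}, and we check its hypothesis by differentiating a definable choice of worst cases, as Kurdyka \cite{kurdyka} does for his gradient inequality. Proposition \ref{prop:young} is the borderline case of Young's estimate for Stieltjes integrals \cite{young}. The recursion on slices in Section \ref{sec:lemma} resembles Canny's roadmap construction \cite{canny}.

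\section{Lipschitz vector fields}\label{sec:fields}

We use the following facts from \cite{vdd}. Definable choice holds in families. The number of connected components is bounded in any definable family of sets, and these components are path connected. In a definable family of univariate functions, each domain splits into a bounded number of points and intervals on which the function is $C^1$ and monotone.

If $f$ is locally Lipschitz and definable, then $\partial f$ is definable and $f$ has finitely many critical values \cite[Corollary 9]{bdls}. Moreover, by \cite[Theorem 5.8]{ddkl}, every absolutely continuous curve $x(\cdot)$ satisfies, for almost every $t$,
\begin{equation}\label{eq:chain}
(f\circ x)'(t)=\langle v,x'(t)\rangle\qquad\text{for all }v\in\partial f(x(t)).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{fs}}]\label{thm:fs}
Let $F$ map the points of a metric space to nonempty compact convex subsets of $\R^n$. If the restriction of $F$ to every set of at most $2^n$ points has a $\kappa$-Lipschitz selection, then $F$ has a $C_n\kappa$-Lipschitz selection, where $C_n$ depends only on $n$.
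\end{theorem}

In Sections \ref{sec:fields} to \ref{sec:lemma}, we fix $f$, $X$ and $\sigma$ as in Lemma \ref{lem:exit}. After composing $f$ with the projection onto a larger ball, we may assume that it is $L$-Lipschitz on $\R^n$. The positive constants $C,c$ and those in $O(\cdot)$ depend only on these data. All statements are meant for $\alpha$ small enough, and we set
\[
\ell:=\log(1/\alpha),\qquad h:=\ell^2\alpha.
\]
We write $A\pl B$ if $A\le\ell^mB$ for an exponent $m$ depending only on $n$. This notation absorbs constant factors. A \emph{box} with half-sides $r_1,\dots,r_n$ is a set $\{w:|\langle e_i,w\rangle|\le r_i\text{ for all }i\}$, where $e_1,\dots,e_n$ is an orthonormal basis.

\begin{proposition}\label{prop:fields}
There exists $C_0\ge1$ with the following property. Let $\Pi$ be a box with half-sides in $[\alpha,1/\alpha]$. Let $z\in\R^n$, $f_0\in\R$, $H,\delta\ge\alpha$ and $D>0$. Let $\varphi:=\lambda f+\langle G,\cdot\rangle$ with $\lambda\in\{0,1\}$ and $\|G\|\le1/\alpha$, and set
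\[
A_s:=\{x\in z+\Pi:\ |f(x)-f_0|\le H,\ |\varphi(x)-s|\le\delta\}.
\]
There is a union $S\subset\R$ of at most $C_0$ intervals, of total length at most $C_0D$, such that for every $s\notin S$ there exists $\tau:\R^n\to D^{-1}\Pi$ with $\Lip(\tau)\le\ell/D$ and
\begin{equation}\label{eq:field}
|\langle\tau(x),v\rangle|\le\frac HD,\qquad|\langle\tau(x),\lambda v+G\rangle-1|\le\frac\delta D\qquad\text{for all }x\in A_s,\ v\in\partial f(x).
\end{equation}
\end{proposition}

We call the levels $s\notin S$ \emph{regular}. When $H$ is not specified, it is taken so large that the condition on $f$ in $A_s$ is void.

\begin{proof}
Let $F(x)$ be the compact convex set of those $w\in D^{-1}\Pi$ that satisfy both inequalities of \eqref{eq:field} in place of $\tau(x)$, for all $v\in\partial f(x)$. Let $S$ be the set of $s$ for which there are points $y_1,\dots,y_{2^n}\in A_s$ that admit no vectors $w_p\in F(y_p)$ with
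\[
\|w_p-w_q\|\le(\ell/D)(\|y_p-y_q\|+\alpha^3)\qquad\text{for all }p,q.
\]
Regard all the data, including $\alpha$ and $\ell$, as independent parameters. Then $S$ belongs to a fixed definable family, and we may choose such points $y_p(s)$ definably in $s\in S$ and the parameters. Thus $S$ splits into $O(1)$ points and open intervals on which the curves $y_p$ are $C^1$ and the functions
\[
\langle e_i,y_p\rangle,\qquad f\circ y_p,\qquad s\mapsto\varphi(y_p(s))-s,\qquad\langle e_i,y_p-y_q\rangle
\]
are monotone. The vectors $w_p:=y_p'(s)$ must violate some constraint. By \eqref{eq:chain}, for almost every $s\in S$, one of the quantities
\[
\frac{|\langle e_i,y_p'\rangle|}{r_i},\qquad\frac{|(f\circ y_p)'|}{H},\qquad\frac{|(\varphi\circ y_p)'-1|}{\delta},\qquad\frac{\sqrt n\,|\langle e_i,y_p'-y_q'\rangle|}{\ell\,(|\langle e_i,y_p-y_q\rangle|+\alpha^3)}
\]
therefore exceeds $1/D$. By monotonicity and $y_p(s)\in A_s$, the integral over each interval is at most $2$ for the first three, and at most $2\sqrt n\log(1+2\alpha^{-4})/\ell=O(1)$ for the last. Hence $S$ has length $O(D)$.

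Let $s\notin S$. If $A_s$ is empty, take $\tau=0$. Otherwise, apply Theorem \ref{thm:fs} on $A_s$ with the distance $\|x-y\|+\alpha^3$ between distinct points. We obtain $w(x)\in F(x)$ with $\|w(x)-w(y)\|\le\kappa(\|x-y\|+\alpha^3)$, where $\kappa:=C_n\ell/D$. Define $\langle e_i,\tau(x)\rangle$ as the projection onto $[-r_i/D,r_i/D]$ of
\[
\inf_{y\in A_s}\ \langle e_i,w(y)\rangle+\kappa\|x-y\|.
\]
Then $\Lip(\tau)\le\sqrt n\kappa$, and $\|\tau-w\|\le\sqrt n\kappa\alpha^3$ on $A_s$. Since $\sqrt n\kappa\alpha^3(L+1/\alpha)\le\alpha/D$, all the required bounds hold up to a constant factor. This factor is removed by running the argument with a constant multiple of $D$.
\end{proof}

\section{Perturbed subgradient sequences}\label{sec:sequences}

This section is deterministic.

\begin{definition}
A \emph{perturbed sequence} consists of $x_0,\dots,x_K\in X$, with $K\le\alpha^{-3}$, such that $x_{k+1}=x_k-\alpha_k(v_k+\eta_k)$, where $\alpha_k\in[\alpha,2\alpha]$, $v_k\in\partial f(x_k)$, and
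\begin{equation}\label{eq:noise}
\Big\|\sum_{k=p}^{q-1}\alpha_k\eta_k\Big\|^2\le h\sum_{k=p}^{q-1}\alpha_k\qquad\text{for all }0\le p<q\le K.
\end{equation}
\end{definition}

Each step of such a sequence has length $O(h)$. For an interval of indices $I=[p,q]$, let $\diam I$ be the diameter of $\{x_k:k\in I\}$, and set
\[
|I|:=\sum_{k=p}^{q-1}\alpha_k,\qquad v(I):=\sum_{k=p}^{q-1}\alpha_kv_k,\qquad M(I):=\max\Big\{h,\ \max_{p\le i<j\le q}\frac{\|x_j-x_i\|^2}{|[i,j]|}\Big\}.
\]
Then $\diam I\le\sqrt{M(I)|I|}$, and by \eqref{eq:noise},
\begin{equation}\label{eq:vI}
\|v(I)+x_q-x_p\|\le\sqrt{h|I|},\qquad\|v(I)\|\le2\sqrt{M(I)|I|}.
\end{equation}

\begin{proposition}\label{prop:young}
For any interval $I=[p,q]$ of a perturbed sequence and any Lipschitz map $\tau:\R^n\to\R^n$,
\[
\Big|\sum_{k=p}^{q-1}\alpha_k\langle\tau(x_k),v_k\rangle-\langle\tau(x_p),v(I)\rangle\Big|\le5\ell\,\Lip(\tau)M(I)|I|.
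\]
\end{proposition}

\begin{proof}
Let $\Delta(I)$ be the difference inside the absolute value. It vanishes for a single step. If $I$ is split into $I'=[p,m]$ and $I''=[m,q]$, then
\[
\Delta(I)=\Delta(I')+\Delta(I'')+\langle\tau(x_m)-\tau(x_p),v(I'')\rangle.
\]
The last term is at most $2\Lip(\tau)M(I)\sqrt{|I'||I''|}\le\Lip(\tau)M(I)|I|$ in absolute value. Repeated bisection reaches single steps after at most $\lceil\log_2K\rceil\le5\ell$ generations, and each generation contributes at most $\Lip(\tau)M(I)|I|$.
\end{proof}

A continuous subgradient trajectory along which $f$ varies by $H$ travels at most $\sqrt{Ht}$ in time $t$. The same holds for perturbed sequences up to logarithms.

\begin{proposition}\label{prop:holder}
Let $N_1:=6n+10$ and $H\ge h$. If $f$ oscillates by at most $H$ on an interval $I$ of a perturbed sequence, then $M(I)\le\ell^{N_1}H$.
\end{proposition}

\begin{proof}
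Suppose that $M(I)>\ell^{N_1}H$. We construct intervals $I\supset I_0\supset\dots\supset I_{n+1}$ such that $M_j:=M(I_j)$ is attained by the two ends of $I_j$, and $M_j\ge\ell^{N_1-6j}H\ge\ell^4H$. Let $I_0$ be an interval that attains $M(I)$.

Given $I_j$, write the displacement between its ends as $r_je_j$, with $r_j>0$ and $\|e_j\|=1$. Then $r_j^2=M_j|I_j|$ and $\diam I_j=r_j$. The bound $r_j\le L|I_j|+\sqrt{h|I_j|}$ yields $r_j\ge M_j/(2L)\ge\ell^4h/(2L)$.

Apply Proposition \ref{prop:fields} to the cube of half-side $r_j$ centered at the first iterate of $I_j$, with $f_0$ the value of $f$ there, and with
\[
\varphi=\langle e_j,\cdot\rangle,\qquad D=r_j/(4C_0),\qquad\delta=D/2.
\]
Between the ends of $I_j$, the function $\varphi$ crosses an interval of length $r_j$, whose middle half contains a regular level $s$. The corresponding field $\tau_j$ satisfies $\|\tau_j\|=O(1)$ and $\Lip(\tau_j)=O(\ell/r_j)$. On $A_s$, it also satisfies
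\begin{equation}\label{eq:tauj}
\langle\tau_j(x),e_j\rangle\ge1/2,\qquad|\langle\tau_j(x),v\rangle|=O(H/r_j)\quad\text{for }v\in\partial f(x).
\end{equation}
Pick $p\in I_j$ with $|\varphi(x_p)-s|=O(h)$, and let $q\in I_j$ be the first later index with $\|x_q-x_p\|\ge\ell^{-3}r_j$. The iterates $x_p,\dots,x_q$ are within $2\ell^{-3}r_j$ of $x_p$, so they lie in $A_s$. Also $M([p,q])\ge\ell^{-6}r_j^2/|I_j|=\ell^{-6}M_j$. Let $I_{j+1}\subset[p,q]$ attain $M([p,q])$. Then $r_{j+1}\le4\ell^{-3}r_j$, and \eqref{eq:tauj} holds on $I_{j+1}$.

Now let $0\le i<j\le n$, and let $x$ be the first iterate of $I_j$. Proposition \ref{prop:young}, \eqref{eq:vI} and \eqref{eq:tauj} give
\[
r_j|\langle\tau_i(x),e_j\rangle|=O\Big(\sqrt{h|I_j|}+\frac{H|I_j|}{r_i}+\frac{\ell^2M_j|I_j|}{r_i}\Big)=O\Big(\frac{r_j}{\ell}\Big).
\]
Fix an iterate $\bar x$ of $I_{n+1}$. Since $\|\tau_i(\bar x)-\tau_i(x)\|=O(\ell r_j/r_i)$, we get $\langle\tau_i(\bar x),e_j\rangle=O(1/\ell)$. The matrix $(\langle\tau_i(\bar x),e_j\rangle)_{0\le i,j\le n}$ thus has bounded entries, diagonal entries at least $1/2$, and entries $O(1/\ell)$ above the diagonal. It is invertible for small $\alpha$, although its rank is at most $n$. This is a contradiction.
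\end{proof}

\begin{proposition}\label{prop:noascent}
There exists $N_2\ge1$, depending only on $n$, such that every perturbed sequence satisfies $f(x_q)\le f(x_p)+\ell^{N_2}h$ for all $p\le q$.
\end{proposition}

\begin{proof}
We subtract linear functions from $f$, one direction at a time, and show that an ascent survives each subtraction.

Let $\beta:=\ell^{-m}$. The exponents hidden in $\pl$ below do not depend on $m$. We choose $m$ larger than all of them, so that each quantity shown to be $\pl\beta$ tends to zero with $\alpha$. Let $N_2:=m(n+1)+1$, and suppose that $f$ increases by $H_0/5>\ell^{N_2}h$ between the ends of an interval $I_0$. Set $H_j:=\beta^jH_0$, so that $H_{n+1}\ge\ell h$.

We construct nested intervals $I_j$, orthonormal vectors $e_1,\dots,e_j$ with span $V_j$, vector fields $u_1,\dots,u_j$, vectors $G_j\in V_j$, and numbers $\mu_j>0$, such that:
\begin{enumerate}
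\item[(a)] $\varphi_j:=f-\langle G_j,\cdot\rangle$ increases by at least $H_j/5$ between the ends of $I_j$;
\item[(b)] $\|G_j\|\le2jL$, $\ \|G_j\|\pl\mu_j$, and $\diam I_j\pl H_j/\mu_j$;
\item[(c)] for all $1\le i\le j$, $k\in I_j$ and $v\in\partial f(x_k)$,
\[
\|u_i(x_k)-e_i\|\pl\beta,\qquad|\langle u_i(x_k),v-G_j\rangle|\pl\beta\mu_j,\qquad\Lip(u_i)\pl\beta\mu_j/H_j.
\]
\end{enumerate}
For $j=0$, take $G_0:=0$ and $\mu_0:=H_0$. Suppose that stage $j\le n$ is complete, and write $H:=H_{j+1}$.

\emph{The new direction.} Apply Proposition \ref{prop:fields} to $\varphi_j$ on a cube of half-side $\diam I_j$ containing the iterates of $I_j$, with $D=H_j/(20C_0)$ and $\delta=2H$. By (a), there is a regular level $s$ between the values of $\varphi_j$ at the ends of $I_j$, at distance at least $H_j/20$ from both. Its field $\tau$ satisfies $\|\tau\|\pl1/\mu_j$ and $\Lip(\tau)\pl1/H_j$. Let $p$ be the first index of $I_j$ from which $\varphi_j$ stays above $s$ until the end of $I_j$. Then $\varphi_j(x_p)=s+O(h)$.

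By (c), the projections of $u_1(x_p),\dots,u_j(x_p)$ onto $V_j$ are nearly orthonormal. Hence there are constants $a_i$ with $|a_i|\pl1/\mu_j$ such that $\xi:=\tau-\sum_ia_iu_i$ satisfies $\xi(x_p)\perp V_j$. By \eqref{eq:field} and (c),
\begin{equation}\label{eq:xi}
\|\xi(x_p)\|\pl1/\mu_j,\qquad\Lip(\xi)\pl1/H_j,\qquad|\langle\xi(x_k),v-G_j\rangle-1|\pl\beta,
\end{equation}
where the last bound holds for $k\in I_j$ with $|\varphi_j(x_k)-s|\le2H$ and $v\in\partial f(x_k)$. Taking $k=p$ shows that $\|\xi(x_p)\|\ge1/(2L)$. If $j=n$, this contradicts $\xi(x_p)\perp V_n$ and ends the proof. Otherwise, set
\[
\mu=\mu_{j+1}:=\frac1{\|\xi(x_p)\|},\qquad u_{j+1}:=\mu\xi,\qquad e_{j+1}:=u_{j+1}(x_p),\qquad G_{j+1}:=G_j+\mu e_{j+1}.
\]
Note that $\mu_j\pl\mu\le2L$.

\emph{The new interval.} Let $q>p$ be the first index such that $\varphi_j(x_q)\ge s+H$ or $|[p,q]|\ge H/\mu^2$. It belongs to $I_j$ by the choice of $s$. On $I=I_{j+1}:=[p,q]$ we have $s<\varphi_j\le s+2H$, and $|I|\le2H/\mu^2$. The oscillation of $f$ on $I$ is at most $2H+\|G_j\|\diam I\pl H+\sqrt{M(I)H}$. Proposition \ref{prop:holder} gives $M(I)\pl H+\sqrt{M(I)H}$, hence $M(I)\pl H$ and $\diam I\pl H/\mu$. This proves (b).

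By \eqref{eq:xi}, $\Lip(u_{j+1})\pl\mu/H_j=\beta\mu/H$, so $\|u_{j+1}(x_k)-e_{j+1}\|\pl\beta$ on $I$. The rest of (c) follows from $\mu_j\pl\mu$ and the identities
\begin{align*}
\langle u_{j+1},v-G_{j+1}\rangle&=\mu(\langle\xi,v-G_j\rangle-1)-\mu\langle u_{j+1}-e_{j+1},e_{j+1}\rangle,\\
\langle u_i,v-G_{j+1}\rangle&=\langle u_i,v-G_j\rangle-\mu\langle u_i-e_i,e_{j+1}\rangle,\qquad i\le j.
\end{align*}

It remains to prove (a). By (b) and (c), $|\langle u_{j+1}(x_k),v_k\rangle-\mu|\pl\beta\mu$ on $I$, and $\ell\Lip(u_{j+1})M(I)\pl\beta\mu$. Proposition \ref{prop:young} and \eqref{eq:vI} then give $\langle e_{j+1},x_q-x_p\rangle\le-\mu|I|/2+\sqrt{h|I|}$. Therefore
\begin{align*}
\varphi_{j+1}(x_q)-\varphi_{j+1}(x_p)&\ge\varphi_j(x_q)-\varphi_j(x_p)+\mu^2|I|/2-\sqrt{2hH}\\
&\ge H/2-O(h)-\sqrt{2hH}\ \ge\ H/5,
\end{align*}
whichever of the two conditions defining $q$ is met.
\end{proof}

\begin{proposition}\label{prop:descent}
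Let $\bar H:=\ell^{N_2}h$ and $\bar D:=\ell^{N_1+3}\bar H$. There is a union $\bar S$ of at most $C_0$ intervals, of total length at most $C_0\bar D$, with the following property. If a perturbed sequence has $K\ge\alpha^{-2}$ and $f(x_0)\notin\bar S$, then $f(x_k)<f(x_0)-\bar H$ for some $k$.
\end{proposition}

\begin{proof}
Let $\bar S$ be given by Proposition \ref{prop:fields} for $\varphi=f$, a fixed cube containing $X$, $\delta=\bar H$ and $D=\bar D$. Let $\tau$ be the field at the level $f(x_0)$. If the conclusion fails, then $|f(x_k)-f(x_0)|\le\bar H$ on $I:=[0,K]$ by Proposition \ref{prop:noascent}. Thus $\langle\tau(x_k),v_k\rangle\ge1/2$, and $M(I)\le2\ell^{N_1}\bar H$ by Proposition \ref{prop:holder}. Proposition \ref{prop:young} and \eqref{eq:vI} yield
\[
|I|/2\le C\big(1+\sqrt{h|I|}\big)/\bar D+10|I|/\ell.
\]
Hence $|I|=O(1/\bar D)$, which contradicts $|I|\ge1/\alpha$.
\end{proof}

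\section{Proof of Lemma \ref{lem:exit}}\label{sec:lemma}

We may change the process once it has left $U$ or made $\alpha^{-4}$ steps. From then on, we use step size $\alpha$ and let $g_k$ be a definable selection of $\partial f(x_k)$ plus an independent standard Gaussian vector. After enlarging $\sigma$, we may thus assume that $\alpha_k\in[\alpha,2\alpha]$, \eqref{eq:A1} and \eqref{eq:A2} hold for all $k$. Set $v_k:=\E[g_k\mid\F_k]$ and $\eta_k:=g_k-v_k$. Below, $\nu$ is a bounded stopping time and probabilities are conditional on $\F_\nu$.

The maximal Azuma--Hoeffding inequality for sub-Gaussian increments gives
\begin{equation}\label{eq:azuma}
\Prob\Big(\max_{j\le m}\Big\|\sum_{k=\nu}^{\nu+j-1}\alpha_k\eta_k\Big\|\ge t\Big)\le2n\exp\Big(-ct^2\Big/\sum_{k=\nu}^{\nu+m-1}\alpha_k^2\Big).
\end{equation}
We need three consequences of the assumptions on the noise.

\begin{enumerate}
\item[(N1)] With probability at least $1-\alpha^2$, \eqref{eq:noise} holds during the $\lfloor\alpha^{-3}\rfloor$ steps that follow $\nu$.
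\item[(N2)] There is a constant $c_0\in(0,1)$ such that, for any $m\ge1$ and any unit vector $e$, the sum $\omega:=\sum_{k=\nu}^{\nu+m-1}\alpha_k\eta_k$ satisfies $\langle\omega,e\rangle\ge c_0\alpha\sqrt m$ and $\|\omega\|\le\alpha\sqrt m/c_0$ with probability at least $c_0$.
\item[(N3)] There is a constant $R$ such that, for any $y\in\R^n$, if $\|x_\nu-y\|\ge R\alpha$, then $\|x_{\nu+1}-y\|\le\|x_\nu-y\|-\alpha/(2\sigma)$ with probability at least $1/(2\sigma)$.
\end{enumerate}

Indeed, (N1) follows from \eqref{eq:azuma} and a union bound, as each of the at most $\alpha^{-6}$ inequalities fails with probability $O(e^{-c\ell^2})$.

For (N2), applying \eqref{eq:A2} to $\pm e$ shows that $\langle\eta_k,e\rangle$ has conditional variance at least $\sigma^{-3}$. Thus $\langle\omega,e\rangle/(\alpha\sqrt m)$ is centered, its variance is bounded below, and its fourth moment is bounded above by \eqref{eq:azuma}. By H\"older's inequality, the mean of its positive part is bounded below. The Paley--Zygmund inequality and \eqref{eq:azuma} give the claim.

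For (N3), let $e$ be the direction of $x_\nu-y$. With probability at least $1/(2\sigma)$, we have $\langle g_\nu,e\rangle\ge1/\sigma$ and $\|g_\nu\|\le C$. It then suffices to expand $\|x_{\nu+1}-y\|^2$ and take $R:=4\sigma C^2$. This is the constant $R$ of Lemma \ref{lem:exit}.

\begin{proposition}\label{prop:transport}
There exists $\kappa\pl1$ such that the following holds. Let $\bar x$ be joined to $\bar y$ in $X\cap[f\le f(\bar x)]$, and let $W:=\{x\in X:f(x)>f(\bar x)-\ell\bar D\}$. On the event $x_\nu\in B(\bar x,R\alpha)$, with probability at least $e^{-\kappa}$, some iterate $x_k$ with $\nu\le k\le\nu+\kappa\alpha^{-2}$ lies in $B(\bar y,R\alpha)$ or outside $W$.
\end{proposition}

\begin{proof}
Subtract a constant so that $f(\bar x)=0$. Keeping $W$ fixed, say that $x$ \emph{leads to $y$ at cost $\kappa$} if the conclusion holds for every $\nu$ with $x,y$ in place of $\bar x,\bar y$. This relation is transitive, and costs add up. By (N3), any $x$ leads to any $y$ at cost $O(1+\|x-y\|/\alpha)$. If all the points of a bounded set lead to $y$ at cost $\kappa$, then the conclusion holds whenever $x_\nu$ is in that set, because finitely many balls of radius $R\alpha$ centered in the set cover it.

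Let $0\le j\le n$, $r>0$ and $\Lambda\ge1$. A \emph{$j$-frame at $y$ of scale $r$ and quality $\Lambda$} consists of vector fields $u_1,\dots,u_j$ on $\R^n$ such that the vectors $e_i:=u_i(y)$ are orthonormal, and
\begin{equation}\label{eq:frame}
\Lip(u_i)\le\frac1{\Lambda^2r},\qquad|\langle u_i(x),v\rangle|\le\frac\alpha{\Lambda^2r}
\end{equation}
for all $x\in B(y,\Lambda r)$ with $|f(x)|\le\Lambda\alpha$ and all $v\in\partial f(x)$. It remains a frame if the quality is lowered, or if $(r,\Lambda)$ is replaced by $(tr,\Lambda/t)$ with $1\le t\le\Lambda$. We denote by $V$ the span of $e_1,\dots,e_j$ and by $P$ the orthogonal projection onto $V$.

Consider the following statements. For every $a\ge1$ there exists $b\ge1$, depending only on $a$ and $n$, such that for any $j$-frame at any point $y$, of scale $r\le\ell^a$ and quality $\ell^b$:
\begin{itemize}
\item[$(T_j)$] if $x$ is joined to $x'$ in $B(y,r)\cap[f\le\ell^a\alpha]\cap(x+V^\perp)$, then $x$ leads to $x'$ at cost $\ell^b$;
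\item[$(R_j)$] if $x$ is joined to $y$ in $B(y,r)\cap[f\le\ell^a\alpha]$, then $x$ leads to $y$ at cost $\ell^b$.
\end{itemize}
Statement $(T_n)$ is trivial, and $(T_0)$ implies the proposition. It is thus enough to prove $(R_{j+1})\Rightarrow(T_j)$ and $(T_j)\Rightarrow(R_j)$. From now on, the exponents hidden in $\pl$ may also depend on $a$.

\medskip
$(R_{j+1})\Rightarrow(T_j)$. Let $\Lambda\ge\ell$ be the quality required by $(R_{j+1})$ for the exponent $a+1$. Suppose that the given $j$-frame has quality $\ell\Lambda$. Complete $e_1,\dots,e_j$ to an orthonormal basis. Cover $B(y,r)\cap(x+V^\perp)$ by a closed cube of side $2r$ in $x+V^\perp$, with edges along $e_{j+1},\dots,e_n$, centered at the projection $z$ of $y$.

For each dyadic fraction $\rho\ge\alpha$ of $2r$ and each $i>j$, apply Proposition \ref{prop:fields} with
\[
\varphi=\langle e_i,\cdot\rangle,\qquad f_0=0,\qquad H=\Lambda\alpha,\qquad\delta=2n\Lambda\rho,\qquad D=\Lambda^4\rho.
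\]
We use the box centered at $z$ with half-sides $\delta$ along $e_1,\dots,e_j$ and $5n\Lambda r$ along the other directions. Call a dyadic subcube of side $\rho$ \emph{good} if, for some $i>j$, the $i$th coordinate $s$ of its center is a regular level.

We claim that every point $y'$ of a good cube carries a $(j+1)$-frame of scale $r':=n\rho$ and quality $\Lambda$. If $B(y',\Lambda r')$ contains no point with $|f|\le\Lambda\alpha$, then constant fields will do. Otherwise, all such points lie in $A_s$, and the field $\tau$ of the level $s$ satisfies
\[
\|\tau(y')\|\ge1-\frac{\delta+\ell\Lambda r'}D\ge\frac12,\qquad\|P\tau(y')\|\le\frac{\sqrt n\,\delta}D=o(1).
\]
Hence $u_1,\dots,u_j$ and $u_{j+1}:=\tau/\|\tau(y')\|$ are orthonormal at $y'$ up to $o(1)$. For $u_{j+1}$, the two quantities in \eqref{eq:frame} are at most $2\ell/(\Lambda^4\rho)$ and $2\alpha/(\Lambda^3\rho)$. For the other fields, note that $r'\le2nr$ and $B(y',\Lambda r')\subset B(y,\ell\Lambda r)$. So all $j+1$ fields satisfy \eqref{eq:frame} for $(y',r',\Lambda)$ with right-hand sides multiplied by $O(1/\ell)$. Orthonormalizing them at $y'$ with constant coefficients proves the claim.

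Starting from the initial cube, subdivide every cube that is not good and has side at least $\alpha$. In each generation and each coordinate, only $O(D/\rho)=O(\Lambda^4)$ center coordinates fail to be regular. So $O(\Lambda^{4n})$ cubes are subdivided in each of the $O(\ell)$ generations. Each final cube meets $[f\le\ell^a\alpha]$ in $O(1)$ components, so the total number of these components is $\pl1$.

Within one component, any point leads to any other at cost $\pl1$. This follows from $(R_{j+1})$ if the cube is good, and from (N3) if its side is less than $\alpha$. The components are closed and cover a connected set containing $x$ and $x'$. Hence $x$ and $x'$ are linked by a chain of distinct components in which consecutive ones intersect. The total cost is $\pl1$, and $(T_j)$ holds for $b$ large enough.

\medskip
$(T_j)\Rightarrow(R_j)$. Let $a'\ge a+1$ be an exponent depending only on $a$ and $n$, to be fixed below. Set $\bar r:=\ell^{a'}r$, and let $b'$ be given by $(T_j)$ for the exponent $a+a'$. Suppose that the given frame has quality $\Lambda=\ell^b$, with $b$ large in terms of $a$, $a'$, $b'$ and $n$. It is then also a frame of scale $\bar r$ and quality $\ell^{b'}$. Let $E$ be the component of $y$ in $B(y,\bar r/5)\cap[f\le\ell^{a'}\alpha]$.

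On $B(y,\Lambda r)$ we have $\|u_i-e_i\|\le1/\Lambda$. For $w\in V$, there is thus at each point of this ball a unique linear combination of $u_1,\dots,u_j$ whose projection onto $V$ is $w$. This defines a Lipschitz vector field of norm at most $2\|w\|$. For $z\in E$ and $\|w\|\le\bar r$, let $\Phi(w,z)$ be its flow from $z$ at time one. The map $\Phi$ is continuous. By \eqref{eq:chain} and \eqref{eq:frame}, $f$ varies along the flow at a rate at most $\alpha$ as long as $|f|\le\Lambda\alpha$. Therefore
\[
P\Phi(w,z)=Pz+w,\qquad\|\Phi(w,z)-z\|\le2\|w\|,\qquad f(\Phi(w,z))\le\max\{f(z),0\}+\alpha.
\]
Set $Y(w):=\Phi(w,y)$. For $x'\in E$, the map $z\mapsto\Phi(P(x'-z),z)$ fixes $x'$, sends $y$ to $Y(P(x'-y))$, and sends $E$ into $B(y,\bar r)\cap[f\le\ell^{a+a'}\alpha]\cap(x'+V^\perp)$. By $(T_j)$,
\begin{equation}\label{eq:recenter}
\text{every }x'\in E\text{ leads to }Y(P(x'-y))\text{ at cost }\ell^{b'}.
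\end{equation}

Next, we let the noise act along $V$. Let $w\in V$ with $\ell\alpha\le\|w\|\le r$, and suppose that $x_\nu\in B(Y(w),R\alpha)$. Set $m:=\lfloor(c_0^3\|w\|/\alpha)^2\rfloor\pl\alpha^{-2}$ and $I:=[\nu,\nu+m]$. With probability at least $c_0/2$, the events in (N1) and (N2) both occur, with $e=w/\|w\|$. In that case,
\begin{equation}\label{eq:contract}
\|w-P\omega\|^2\le\|w\|^2-2c_0\alpha\sqrt m\,\|w\|+\alpha^2m/c_0^2\le(1-c_0^4/2)\|w\|^2.
\end{equation}

Suppose in addition that the iterates of $I$ stay in $W$, so that they form a perturbed sequence. Since $f(x_\nu)\le3\ell^a\alpha$, Proposition \ref{prop:noascent} and the definition of $W$ give $|f|\pl\alpha$ on $I$. As $|I|\le2\|w\|^2/\alpha$, Proposition \ref{prop:holder} and \eqref{eq:vI} give
\[
M(I)\pl\alpha,\qquad\diam I\pl\|w\|,\qquad\|v(I)\|\pl\|w\|.
\]
The exponents in these bounds depend only on $a$ and $n$. We fix $a'$ so large that the flow line from $y$ to $Y(w)$, followed by the polygon through $x_\nu,\dots,x_{\nu+m}$, lies in $E$.

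Proposition \ref{prop:young} and \eqref{eq:frame} now yield $|\langle u_i(x_\nu),v(I)\rangle|\pl\alpha|I|/(\Lambda^2r)\pl\|w\|/\Lambda^2$. Since $\|u_i(x_\nu)-e_i\|\le3/\Lambda^2$, we obtain $\|Pv(I)\|\pl\|w\|/\Lambda^2$, with an exponent independent of $b$. Moreover,
\[
P(x_{\nu+m}-y)=w-P\omega-Pv(I)+O(\alpha).
\]
By \eqref{eq:contract}, it follows that $x_{\nu+m}\in E$ and $\|P(x_{\nu+m}-y)\|\le(1-c_0^4/8)\|w\|$.

Starting from the point $x$ in $(R_j)$, we alternate \eqref{eq:recenter} with such blocks of steps. Each round has cost $\pl1$, with an exponent independent of $b$. After $O(\ell)$ rounds, we reach some $Y(w)$ with $\|w\|\le\ell\alpha$, which leads to $y$ at cost $O(\ell)$ by (N3). Hence $(R_j)$ holds for $b$ large enough.
\end{proof}

We now prove Lemma \ref{lem:exit}. As long as the iterates are in $U$, we divide time into consecutive phases. Consider a phase that starts at $x_\nu\in U$.
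\begin{itemize}
\item If $f(x_\nu)\notin\bar S$, apply (N1) and Proposition \ref{prop:descent}. With probability at least $1-\alpha^2$, within $\lceil\alpha^{-2}\rceil$ steps, the iterates leave $U$ or $f$ drops by more than $\bar H$.
\item If $f(x_\nu)\in\bar S$, choose $\bar x$ with $x_\nu\in B(\bar x,R\alpha)$ in a fixed finite $R\alpha$-net of $U$. By assumption, $\bar x$ is joined in $X\cap[f\le f(\bar x)]$ to a point $\bar y$ such that $B(\bar y,R\alpha)$ misses $U$. Apply Proposition \ref{prop:transport}. With probability at least $e^{-\kappa}$, within $\kappa\alpha^{-2}$ steps, the iterates leave $U$ or $f$ drops by at least $\ell\bar D-LR\alpha>C_0\bar D$.
\end{itemize}
A phase succeeds, and ends, as soon as the stated event occurs.

In a run of successful phases, the values of $f$ at the starting points decrease. Such a run therefore has $O(1/\alpha)$ phases of the first kind, and at most one phase of the second kind for each interval of $\bar S$. It lasts $O(\alpha^{-3})$ steps. The product of the indicators of success, divided by the product of the above lower bounds on their probabilities, is a submartingale that starts at one. Consequently, all phases succeed until $U$ is left with probability at least
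\[
(1-\alpha^2)^{O(1/\alpha)}e^{-C_0\kappa}\ge\exp(-\ell^N),
\]
where $N$ depends only on $n$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\theta:=1/(2N)$, and let $\Omega$ be the set of limit points of the iterates. Fix a ball $X=B(0,m)$ with $m\in\mathbb N$, and let $\sigma$ be given by Assumption \ref{ass}. We work on the event that all the iterates lie in $X$.

We first recall what the standard theory gives. Let $\eta_k:=g_k-\E[g_k\mid\F_k]$ if $x_k\in X$, and $\eta_k:=0$ otherwise. As in \eqref{eq:azuma}, for all $T,\delta>0$,
\begin{equation}\label{eq:window}
\Prob\Big(\sup\Big\{\Big\|\sum_{i=k}^{j}\alpha_i\eta_i\Big\|:\ \sum_{i=k}^{j}\alpha_i\le T\Big\}\ge\delta\Big)\le2n\exp\Big(-\frac{c\,\delta^2}{T\alpha_k}\Big).
\end{equation}
This is summable in $k$ because $\alpha_k\log k\to0$. By \cite[Proposition 1.3 and Theorem 3.6]{bhs}, $\Omega$ is almost surely internally chain transitive for $x'\in-\partial f(x)$. By \eqref{eq:chain}, $f$ is a Lyapunov function for the set of critical points, and it has finitely many critical values. Hence $\Omega$ consists of critical points and $f$ is constant on it \cite[Proposition 3.27]{bhs}. Also, $\Omega$ is connected since $x_{k+1}-x_k\to0$.

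Now fix a critical value $c$, a component $Z$ of $X\cap[f\le c]$, a point $y\in Z$, and $\epsilon>0$. We will show that the event
\begin{equation}\label{eq:event}
f(x_k)\to c,\qquad\Omega\subset Z,\qquad d(y,\Omega)>\epsilon
\end{equation}
has probability zero.

The local minimum values of $f|_X$ form a countable definable set, so there are finitely many. Choose $\epsilon_0>0$ so that none of them, except possibly $c$, lies in $[c-2\epsilon_0,c+2\epsilon_0]$. Let $Z'$ be the component of $X\cap[f\le c+\epsilon_0]$ that contains $Z$. It is a neighborhood of $Z$ in $X$. As $\epsilon_0\searrow0$, these compact connected sets decrease to $Z$, and $(X\cap[f\le c])\setminus Z$ is compact. We may therefore assume that $Z'\cap[f\le c]=Z$.

Let $U$ be the set of points $x\in Z'$ that are within distance $1/\sigma$ of a critical point and satisfy $f(x)>c-\epsilon_0$ and $\|x-y\|>\epsilon$. On the event \eqref{eq:event}, the iterates eventually stay in $U$.

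Let us check that $U$ satisfies the hypothesis of Lemma \ref{lem:exit} for all small $\alpha$. Given $x\in U$, let $Z_x\subset Z'$ be its component in $X\cap[f\le f(x)]$, and let $x'$ minimize $f$ on $Z_x$. Then $x'$ is a local minimum of $f|_X$, so either $f(x')<c-2\epsilon_0$ or $f(x')=c$. In the first case, $d(x',U)\ge\epsilon_0/L$, where $L$ is a Lipschitz constant of $f$ on $X$. In the second case, $x'\in Z$ and $f(x)\ge c$. Hence $y\in Z\subset Z_x$, and $d(y,U)\ge\epsilon$.

There are infinitely many $K$ with $\alpha_K\le2\alpha_{2K}$, since otherwise $\alpha_k=O(1/k)$. For such a $K$, set $\alpha:=\alpha_{2K}$, and apply Lemma \ref{lem:exit} to consecutive blocks of $\lceil\alpha^{-4}\rceil$ steps. We get
\[
\Prob(x_K,\dots,x_{2K}\in U)\le\Big(1-e^{-\log^N(1/\alpha)}\Big)^{\lfloor K/\lceil\alpha^{-4}\rceil\rfloor}.
\]
By \eqref{eq:steps}, $\log^N(1/\alpha)\le\sqrt{\log(2K)}$, so the right-hand side tends to zero as $K\to\infty$. Hence \eqref{eq:event} has probability zero.

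Let $c$ and $Z$ take their finitely many possible values, let $y$ range over a countable dense subset of $Z$, and let $\epsilon$ range over the positive rationals. We conclude that, almost surely, $\Omega$ is an entire component of $X\cap[f\le c]$, where $c=\lim f(x_k)$. This holds simultaneously for all the balls $B(0,m)$ that contain the iterates. Since the components of $[f\le c]$ are path connected, $\Omega$ is a component of $[f\le c]$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Let $b$ exceed $\sup_{X_0}f$ and all the critical values, and let $X$ be a ball containing $[f\le b+1]$. By \eqref{eq:chain}, every solution of $x'\in-\partial f(x)$ that starts in $[f\le b]$ satisfies $f(x(t))<b$ for $t>0$.

Consequently, there exists $\delta>0$ with the following property. Suppose that the step sizes, and the suprema in \eqref{eq:window} with $T=2$, are all less than $\delta$. Then iterates that start in $[f\le b]$ stay in $[f\le b+1]$ until their step sizes first add up to at least one, and are then back in $[f\le b]$. Indeed, otherwise the interpolated iterates would converge uniformly along some sequence $\delta\to0$, by the Arzel\`a--Ascoli theorem. Since $\partial f$ has a closed graph and convex values, the limit would be a solution violating the above inequality.

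By induction, the iterates then never leave $[f\le b+1]$. By \eqref{eq:window}, the condition on the noise fails with probability at most $2n\sum_k(k+2)^{-c\delta^2/(2\bar\alpha)}$, which is less than $\epsilon$ for small $\bar\alpha$. Theorem \ref{thm:main} concludes the proof.
\end{proof}

\begin{remark}\label{rem}
We have used only that $\partial f$ is definable and locally bounded, has a closed graph and nonempty convex values, satisfies \eqref{eq:chain}, and yields finitely many critical values. Every definable conservative field for $f$ with convex values has these properties \cite{bp}. Theorem \ref{thm:main}, Corollary \ref{cor} and Lemma \ref{lem:exit} thus hold with such a field in place of $\partial f$, critical points being understood accordingly. This covers backpropagation.
\end{remark}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

In both cases below, the origin is a critical point and not a local minimum. Write $\eta_k:=g_k-\nabla f(x_k)$. For $K\ge1$, the law of $x_K$ has a positive density. So it suffices to find a large $K$ and a nonempty open set of values of $x_K$ from which the iterates converge to the origin with positive probability. Constants may now depend on $\gamma$ and $\alpha_0$.

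\medskip
\emph{Case $\gamma\le1/2$.} Fix an integer $q>25/\gamma$, let $d:=16q+4$, and define
\[
f(s,y):=4s^2\|y\|^2+\|y\|^4+s^5+s^6,\qquad(s,y)\in\R\times\R^d.
\]
The descending valley $\{s<0,\ y=0\}$ narrows away from the origin, and we show that the noise in $y$ pushes the iterates back. The quadratic forms $Q:=2s^2-\|y\|^2$ and $W:=\|y\|^2$ satisfy, near the origin,
\begin{align*}
\langle\nabla Q,\nabla f\rangle&=8WQ+O(|s|^5),&\|\nabla Q\|^2&=8Q+12W,&\E\,Q(\eta_k)&=2-d,\\
\langle\nabla W,\nabla f\rangle&\ge8W^2,&\|\nabla W\|^2&=4W,&\E\,W(\eta_k)&=d.
\end{align*}
Let $t_+:=\max\{t,0\}$ and $V_k:=(Q(x_k)_+^q+W(x_k)^q)/\alpha_k^{0.45q}$. Suppose that $k$ is large and $V_k\le1$. Write $\alpha:=\alpha_k$, and let $\E_k$ denote expectation given $\F_k$. Then $\|x_k\|^2\le2\alpha^{0.45}$, so that $|s|^5=o(\alpha)$.

Let $Z$ be either $Q$ or $W$, evaluated at $x_k$ unless stated otherwise, and let $\Delta:=Z(x_{k+1})-Z(x_k)$. Expanding the quadratic form gives
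\begin{gather*}
\E_k\Delta=-\alpha\langle\nabla Z,\nabla f\rangle+\alpha^2(\E Z(\eta_k)+o(1)),\\
\E_k\Delta^2\le2\alpha^2\|\nabla Z\|^2+O(\alpha^{3.8}),\qquad\E_k|\Delta|^q=O(\alpha^q).
\end{gather*}
By Taylor's formula,
\[
\E_k(Z+\Delta)_+^q\le Z_+^q+qZ_+^{q-2}\big(Z_+\E_k\Delta+q\,\E_k\Delta^2\big)+O(\alpha^q).
\]
If $Z\ge\alpha^{0.49}$, then the expression in parentheses is at most
\[
W(24q\alpha^2-8\alpha Q^2)+\alpha^2Q(2-d+16q+o(1))\quad\text{or}\quad W\big(\alpha^2(d+8q+o(1))-8\alpha W^2\big),
\]
for $Z=Q$ and $Z=W$ respectively. Both are at most $-\alpha^2Z$, because $Z^2\ge\alpha^{0.98}$ and $d=16q+4$. If $Z<\alpha^{0.49}$, then $\E_k(Z+\Delta)_+^q=O(\alpha^{0.49q})$. Since $Z\le\alpha^{0.45}$, we obtain in all cases
\[
\E_k(Z+\Delta)_+^q\le(1-\alpha^{1.55})Z_+^q+O(\alpha^{0.49q}).
\]

Now $\alpha_k/\alpha_{k+1}=1+O(1/k)$ and $k\alpha_k^{1.55}\to\infty$. It follows that $\E_kV_{k+1}\le V_k+C\alpha_k^{0.04q}$ whenever $V_k\le1$. By optional stopping,
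\[
\Prob\Big(\sup_{k\ge K}V_k>1\ \Big|\ \F_K\Big)\le V_K+C\sum_{k\ge K}\alpha_k^{0.04q}.
\]
The series converges by the choice of $q$. So the right-hand side is less than one if $K$ is large and $V_K<1/2$. If $V_k\le1$ for all $k\ge K$, then $x_k\to0$.

\medskip
\emph{Case $\gamma>1/2$.} Fix $b\in(0,\gamma-1/2)$ and an odd integer $m>2+1/b$, and let $f(x):=x^m+x^{m+1}$ on $\R$. The tail $T_k:=\sum_{j\ge k}\alpha_j\eta_j$ is Gaussian with variance $O(k^{1-2\gamma})$. For large $K$, the event that $|T_k|\le k^{-b}$ for all $k\ge K$ therefore has probability at least $1/2$, and it is independent of $x_K$. Suppose that it occurs and that $3K^{-b}<x_K<4K^{-b}$.

The sequence $z_k:=x_k-T_k$ satisfies $z_{k+1}=z_k-\alpha_kf'(x_k)$. We claim that $2k^{-b}\le z_k\le5K^{-b}$ for all $k\ge K$. This holds for $k=K$. If it holds for $k$, then $z_k/2\le x_k\le2z_k$. As $z\mapsto z-Cz^{m-1}$ is increasing near zero,
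\[
z_k\ge z_{k+1}\ge z_k-Cz_k^{m-1}\ge2k^{-b}-O(k^{-b(m-1)})\ge2(k+1)^{-b}.
\]
Thus $z_k$ decreases to a nonnegative limit. This limit is zero because $\sum_k\alpha_k=\infty$ and $f'>0$ on $(0,\infty)$. Hence $x_k\to0$. \qed

\end{document}
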